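\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ch}[2]{[{}^{#1}_{#2}]}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Recovering a surface from its Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the determinants of the Dirac operators of the $4^g$ spin structures
on a closed oriented Riemannian surface of genus $g$ determine its conformal
class. Every closed oriented hyperbolic surface is therefore determined by its
Dirac spectra, and also by the lengths of its closed geodesics, labelled with
their mod $2$ homology classes in the unit tangent bundle. We prove similar
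results for flat tori and for surfaces with boundary.
\end{abstract}

\maketitle

\section*{Introduction}

A flat torus $\CC/(\ZZ+\tau\ZZ)$ has four spin structures. The Dirac operator of
one of them has a kernel. The regularized determinants of the other three are
proportional to the squared absolute values of Jacobi's theta constants. Their
ratios give the distances from Legendre's modulus $\lambda(\tau)$ to $0$ and to
$1$. So they determine $\lambda(\tau)$ up to complex conjugation, and the torus
up to similarity.

In higher genus it is harder to recover a surface from spectral data. The Laplace
spectrum determines a generic closed hyperbolic surface \cite{W2}, but not every
one \cite{V}, \cite{Su}. Sunada's construction also applies to the Dirac operator
of a single spin structure. This leaves the question, posed for Riemannian
manifolds in the introduction of \cite{CP}, whether isometry can be detected by
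the spectra of other geometrically defined operators.

We answer this question for closed oriented hyperbolic surfaces. The spin
structures on a surface $X$ of genus $g$ form an affine space over
$H^1(X,\FF_2)$, and the determinant of the Dirac operator is a function on this
set of $4^g$ elements. Theorem \ref{main} shows that, for any Riemannian metric,
this function determines the conformal class of $X$. It suffices to know it up to
a constant factor and an affine bijection. In particular, two hyperbolic surfaces
whose Dirac spectra correspond under an affine bijection of their spin structures
are isometric (Corollary \ref{hyp}). There is no genericity or commensurability
assumption.

The determinants are again squared absolute values of theta constants, and the
difficulty is the loss of the phases. A finite Fourier transform turns them into
sums of Gaussians over the cosets of $2\Lambda$ in the period lattice $\Lambda$.
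We show in Theorem \ref{lattice} that such sums determine any Euclidean lattice.
The proof uses the quadratic relations between theta constants of the first and
of the second order to pass from an equality in dimension $n$ to equalities in
dimensions $2n,4n,\ldots$, until a whole basis of the lattice can be read off.

In Section \ref{geod} we deduce that a hyperbolic surface is determined by its
length spectrum marked with a group of order $2^{2g+1}$. Surfaces with boundary,
in particular multiply connected plane domains, are treated in Section
\ref{boundary}.

The closest earlier result is due to Cornelissen and Peyerimhoff \cite{CP}. They
detect the equivalence of two finite covers of a given orbifold by finitely many
twisted Laplace spectra, under a condition on homology. Their twists are built
from the two covers, and they leave open the case where there is no common
quotient. Our operators are defined by the surface alone. They are not twisted
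scalar Laplacians on the surface, about which we prove nothing, but see Corollary
\ref{sasaki}. Cornelissen and Marcolli \cite{CM} recover a Riemann surface from
an infinite family of zeta functions of a spectral triple. If the Dirac operator
is twisted by all flat line bundles, its determinant vanishes exactly on the theta
divisor and Torelli's theorem applies at once. We use only the points of order
two. For the dependence of Dirac spectra on the spin structure we refer to
\cite{B}.

\section{Basics}

\subsection{Theta functions}\label{theta}
Vectors are columns, and $P[v]:={}^tvPv$ for a symmetric matrix $P$. Let $\HH_n$
be the set of symmetric $n\times n$ matrices $\Omega=U+iY$ with $U,Y$ real and $Y$
positive definite. For $\epsilon,\epsilon',\sigma\in\{0,1\}^n$ put
\begin{align*}
\theta\ch{\epsilon}{\epsilon'}(\Omega,z)&:=\sum_{p\in\ZZ^n+\epsilon/2}
e^{\pi i\Omega[p]+2\pi i\,p\cdot(z+\epsilon'/2)},\\
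\Theta[\sigma](\Omega)&:=\sum_{v\in\sigma+2\ZZ^n}e^{\pi i\Omega[v]/2}.
\end{align*}
We write $\theta$ for $\theta\ch{0}{0}$. We need the classical formula
(see for example \cite[Section 2.2]{vG})
\begin{equation}\label{square}
\theta\ch{\epsilon}{\epsilon'}(\Omega,0)^2=\sum_{\sigma\in\FF_2^n}
(-1)^{\sigma\cdot\epsilon'}\,\Theta[\sigma](\Omega)\,\Theta[\sigma+\epsilon](\Omega).
\end{equation}

The lattice $\Omega\ZZ^n+\ZZ^n\subset\CC^n$ carries the Hermitian form $Y^{-1}$.
The squared length of $\Omega x+y$ is $Y[x]+Y^{-1}[y+Ux]$. We denote it by
$H_\Omega[x,y]$, where
\begin{equation}\label{gram}
H_\Omega:=\begin{pmatrix}Y+UY^{-1}U&UY^{-1}\\ Y^{-1}U&Y^{-1}\end{pmatrix}.
\end{equation}
The next identity is familiar from bosonization \cite{AMV}.

\subsection{Lemma}\label{poisson}
For all $\epsilon,\epsilon'\in\{0,1\}^n$,
$$
\big|\theta\ch{\epsilon}{\epsilon'}(\Omega,0)\big|^2=\det(2Y)^{-1/2}
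\sum_{x,y\in\ZZ^n}(-1)^{x\cdot y+\epsilon\cdot y+\epsilon'\cdot x}\,
e^{-\pi H_\Omega[x,y]/2}.
$$

\begin{proof}
The left side is a sum over pairs $p,p'\in\ZZ^n+\epsilon/2$. In the variables
$x=p-p'$ and $s=(p+p')/2$ it becomes
$$
\sum_{x\in\ZZ^n}(-1)^{\epsilon'\cdot x}e^{-\pi Y[x]/2}
\sum_{s\in\ZZ^n+(\epsilon+x)/2}e^{-2\pi Y[s]+2\pi i\,s\cdot Ux}.
$$
By Poisson summation the inner sum equals
$$
\det(2Y)^{-1/2}\sum_{y\in\ZZ^n}(-1)^{(\epsilon+x)\cdot y}\,
e^{-\pi Y^{-1}[y+Ux]/2}.
$$
Substituting this gives the formula.
\end{proof}

\subsection{Spin structures}\label{spin}
All surfaces are connected and oriented. Isometries and conformal diffeomorphisms
are allowed to reverse the orientation.

Let $X$ be a closed Riemannian surface of genus $g$, viewed also as a Riemann
surface, and let $\Lambda:=H^1(X,\ZZ)$. The Jacobian $J=H^1(X,\RR)/\Lambda$
parametrizes the flat unitary line bundles on $X$. Up to sign conventions, its
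complex structure is the Hodge star and its principal polarization is the cup
product. We identify $J[2]=\Lambda/2\Lambda=H^1(X,\FF_2)$ and write
$\langle\ ,\ \rangle$ for the cup product mod $2$.

The set $\Spin(X)$ of spin structures is the set of square roots $\kappa$ of the
canonical bundle \cite{A}. It is an affine space over $J[2]$, written additively.
By \cite{A}, \cite{Mu}, the function
$$
q_\kappa(a):=h^0(\kappa+a)+h^0(\kappa)\ \bmod 2\qquad(a\in J[2])
$$
satisfies
\begin{equation}\label{quad}
q_\kappa(a+b)=q_\kappa(a)+q_\kappa(b)+\langle a,b\rangle,\qquad
q_{\kappa+\eta}(a)=q_\kappa(a)+\langle\eta,a\rangle.
\end{equation}
In particular $q_\kappa$ determines $\kappa$. A conformal diffeomorphism
transports spin structures and preserves $h^0$, so it is compatible with the forms
$q_\kappa$.

\subsection{The determinant of the Dirac operator}\label{det}
The Dirac operator $D_\kappa$ acts on the spinor bundle $S^+\oplus S^-$, where
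$S^+=\kappa$. Its spectrum is symmetric about $0$, and it carries the same
information as the spectrum of
$$
\Delta_\kappa:=D_\kappa^2|_{S^+}=2\,\bar\partial^*\bar\partial.
$$
Let $d(\kappa):=\det\Delta_\kappa$ be the zeta-regularized determinant, with the
convention that an operator with a kernel has determinant $0$. The same
definitions apply to $\kappa\otimes L$ for $L\in J$.

We use the following consequence of Quillen's curvature formula \cite{Q}; see
\cite{AMV}, \cite{F}. Choose a symplectic basis of $\Lambda$, so that
$J=\CC^g/(\tau\ZZ^g+\ZZ^g)$ with $\tau\in\HH_g$. Let $\kappa_0$ be the spin
structure whose theta divisor is $\theta(\tau,z)=0$. Then there is a constant
$c>0$, depending on the metric and the basis, such that
\begin{equation}\label{boson}
\det\Delta_{\kappa_0\otimes L}=c\,e^{-2\pi(\operatorname{Im}\tau)[\alpha]}\,
|\theta(\tau,\tau\alpha+\alpha')|^2
\end{equation}
for all $\alpha,\alpha'\in\RR^g$, where $L$ is the point $\tau\alpha+\alpha'$ of
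$J$.

For $\kappa=\kappa_0+(\tau\epsilon+\epsilon')/2$ this says that
$d(\kappa)=c\,|\theta\ch{\epsilon}{\epsilon'}(\tau,0)|^2$. As
$h^0(\kappa)\equiv\epsilon\cdot\epsilon'$ mod $2$, the value of $q_\kappa$ on the
class of $\tau x+y$ is $x\cdot y+\epsilon\cdot y+\epsilon'\cdot x$. Lemma
\ref{poisson} therefore gives, with $c_1>0$ independent of $\kappa$,
\begin{equation}\label{dmu}
d(\kappa)=c_1\sum_{a\in\Lambda/2\Lambda}(-1)^{q_\kappa(a)}\mu(a),\qquad
\mu(a):=\sum_{\lambda\in a}e^{-\pi|\lambda|^2/2}.
\end{equation}
Here $|\lambda|^2$ is given by $H_\tau$. It is the squared $L^2$-norm of the
harmonic form in the class $\lambda$.

\section{Lattices and the cosets of their doubles}

\subsection{Definition}\label{match}
For a positive definite real symmetric $n\times n$ matrix $P$ and $a\in\FF_2^n$,
let
$$
m_P(a):=\sum_{v\in a+2\ZZ^n}e^{-\pi P[v]}.
$$
A \emph{matching} of two real or complex symmetric $n\times n$ matrices $P,P'$ is
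a bijection $\beta:\ZZ^n\to\ZZ^n$ such that
$$
\beta(v)\equiv v\ \bmod 2,\qquad P'[\beta(v)]=P[v]\qquad(v\in\ZZ^n).
$$
It is not required to be additive.

We first construct a matching from the numbers $m_P(a)$. The iteration in the
proof is Borchardt's generalization of the arithmetic-geometric mean, which Dupont
\cite{D} used to compute periods from theta constants. The same identity is
applied to Gaussian sums on lattices in \cite{RS}.

\subsection{Proposition}\label{agm}
Let $P,P'$ be positive definite, and assume that $m_{P'}=c\,m_P$ for a constant
$c>0$. Then $P,P'$ have a matching.

\begin{proof}
Let $\hat m_P(b):=\sum_a(-1)^{a\cdot b}m_P(a)$ for $b\in\{0,1\}^n$. By Poisson
summation,
$$
\hat m_P(b)=(\det P)^{-1/2}\sum_{w\in\ZZ^n}e^{-\pi P^{-1}[w+b/2]}>0.
$$
The map $(x,y)\mapsto(u,v)=(x+y,x-y)$ is a bijection from $\ZZ^n\times\ZZ^n$ onto
the set of pairs with $u\equiv v$ mod $2$, and $P[u]+P[v]=2P[x]+2P[y]$. Hence
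$$
\hat m_{2P}(b)^2=\sum_{a\in\FF_2^n}(-1)^{a\cdot b}\,m_P(a)^2.
$$
Taking positive square roots we get $\hat m_{2P'}=c\,\hat m_{2P}$, and so
$m_{2P'}=c\,m_{2P}$. By induction, $m_{tP'}=c\,m_{tP}$ for $t=1,2,4,\ldots$.
Both $m_{tP}(0)$ and $m_{tP'}(0)$ tend to $1$, so $c=1$.

Fix $a$. Let $N(r)$ be the number of $v\in a+2\ZZ^n$ with $P[v]=r$, and define
$N'(r)$ in the same way. Then
$$
\sum_r\big(N(r)-N'(r)\big)e^{-\pi tr}=0\qquad(t=1,2,4,\ldots).
$$
If $N\neq N'$, there is a least $r_0$ where they differ. Multiplying by
$e^{\pi tr_0}$ and letting $t\to\infty$ gives a contradiction. Thus $N=N'$ for
every $a$, which is equivalent to the existence of a matching.
\end{proof}

\subsection{Proposition}\label{double}
If $\Omega,\Omega'\in\HH_n$ have a matching, then so do the $2n\times2n$ matrices
$H_\Omega,H_{\Omega'}$.

\begin{proof}
The matching gives $\Theta[\sigma](\Omega)=\Theta[\sigma](\Omega')$ for all
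$\sigma$. By \eqref{square},
$$
|\theta\ch{\epsilon}{\epsilon'}(\Omega,0)|^2=
|\theta\ch{\epsilon}{\epsilon'}(\Omega',0)|^2
$$
for all $\epsilon,\epsilon'$. By Lemma \ref{poisson}, the left side is
$\det(2Y)^{-1/2}$ times the Fourier transform, evaluated at
$(\epsilon',\epsilon)$, of the function
$$
\FF_2^n\times\FF_2^n\longrightarrow\RR,\qquad
(x,y)\longmapsto(-1)^{x\cdot y}\,m_{H_\Omega/2}(x,y).
$$
The same holds for $\Omega'$. So $m_{H_{\Omega'}/2}$ is a positive multiple of
$m_{H_\Omega/2}$, and Proposition \ref{agm} applies.
\end{proof}

The next lemma is a standard device for isospectral tori, compare \cite{W1}.

\subsection{Lemma}\label{family}
Let $P_s,P'_s$ be real symmetric matrices which depend real analytically on a
point $s$ of a non-empty connected open subset of a real vector space. If
$P_s,P'_s$ have a matching for each $s$, then there is one bijection which is a
matching for all $s$.

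\begin{proof}
For integer vectors $v,w$, the analytic function $s\mapsto P'_s[w]-P_s[v]$ either
vanishes identically or has a zero set of measure zero. Choose $s_0$ outside the
countably many zero sets of the second kind. A matching for $s_0$ is then a
matching for all $s$.
\end{proof}

\subsection{Theorem}\label{lattice}
Let $P,P'$ be positive definite $n\times n$ matrices with $m_{P'}=c\,m_P$ for a
constant $c>0$. Then there is an $f\in GL(n,\ZZ)$ such that
$$
f\equiv I_n\ \bmod 2,\qquad {}^tfP'f=P.
$$

\begin{proof}
Let $e=(e_1,\ldots,e_k)$ be a sequence of signs $\pm1$. For a symmetric
$k\times k$ matrix $G$ we define a symmetric $kn\times kn$ matrix by
$$
G_{P,e}:=R\,(G\otimes I_n)\,R,\qquad R:=\diag(P^{e_1/2},\ldots,P^{e_k/2}).
$$
Its block in position $(i,j)$ is $G_{ij}P^{(e_i+e_j)/2}$. It depends linearly on
$G$, and it is positive definite if $G$ is. Call $e$ \emph{good} if there is one
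bijection of $\ZZ^{kn}$ which is a matching of $G_{P,e}$ and $G_{P',e}$ for all
real symmetric $G$. By Proposition \ref{agm}, the sequence $(1)$ is good.

We claim that if $e$ is good, then so is the sequence $\tilde e:=(e,-e)$ of length
$2k$. Let $Z=B+iG\in\HH_k$. By linearity, the elements $\Omega:=Z_{P,e}$ and
$\Omega':=Z_{P',e}$ of $\HH_{kn}$ have a matching. Inserting
$U=R(B\otimes I_n)R$ and $Y=R(G\otimes I_n)R$ in \eqref{gram}, we find
$$
H_\Omega=\begin{pmatrix}R&0\\0&R^{-1}\end{pmatrix}(H_Z\otimes I_n)
\begin{pmatrix}R&0\\0&R^{-1}\end{pmatrix}=(H_Z)_{P,\tilde e}.
$$
Likewise $H_{\Omega'}=(H_Z)_{P',\tilde e}$. These two matrices have a matching by
Proposition \ref{double}. By Lemma \ref{family} it can be chosen independently of
$Z$. It is then a matching of $C_{P,\tilde e}$ and $C_{P',\tilde e}$ for every $C$
in the real linear span $W$ of the matrices $H_Z$, $Z\in\HH_k$.

So the claim follows if $W$ contains all real symmetric $2k\times2k$ matrices.
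From $H_{iG}=\diag(G,G^{-1})$ and $H_{2iG}=\diag(2G,\frac12G^{-1})$ we see that
$W$ contains $\diag(G,0)$ and $\diag(0,G^{-1})$ for all positive definite $G$.
Hence it contains all block diagonal symmetric matrices. The upper right block of
$H_{B+iG}$ is $BG^{-1}$, and the span of these blocks contains every product of
two symmetric matrices. The elementary matrices $E_{ii}$ and
$E_{ij}=E_{ii}(E_{ij}+E_{ji})$, $i\neq j$, are such products. This proves the
claim.

Repeating this step, we obtain a good sequence $e$ with
$e_{i_1}=\ldots=e_{i_n}=1$ for distinct indices $i_1,\ldots,i_n$. Let $\beta$ be
the corresponding bijection of $(\ZZ^n)^k$. Let $v$ be the vector which has the
$r$-th standard basis vector of $\ZZ^n$ in position $i_r$, for $r=1,\ldots,n$, and
is zero elsewhere. Let $w_r\in\ZZ^n$ be the component of $\beta(v)$ in position
$i_r$. Comparing the coefficients of $G_{i_ri_s}$ in the identity
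$$
G_{P',e}[\beta(v)]=G_{P,e}[v]
$$
gives ${}^tw_rP'w_s=P_{rs}$. Thus the integer matrix $f$ with columns
$w_1,\ldots,w_n$ satisfies ${}^tfP'f=P$, and $f\equiv I_n$ mod $2$ because
$\beta(v)\equiv v$. In particular $\det P=(\det f)^2\det P'\geq\det P'$. The
hypothesis is symmetric in $P$ and $P'$, so $\det P=\det P'$ and $\det f=\pm1$.
\end{proof}

\subsection{Example: flat tori}\label{tori}
The spin structures on a flat torus $\RR^n/\Gamma$ correspond to the cosets
$a\in\Gamma^*/2\Gamma^*$. By Friedrich's computation of the spectrum (see
\cite[Section 3]{B}),
$$
\Tr e^{-tD_a^2}=2^{\lfloor n/2\rfloor}\sum_{v\in a}e^{-\pi^2t|v|^2}.
$$
This is a multiple of $m_P(a)$, where $P$ is $\pi t$ times a Gram matrix of
$\Gamma^*$. Since $\hat m_P>0$, it has a strict maximum at $a=0$.

Suppose that an affine bijection between the spin structures of two flat tori
preserves this trace for a single $t>0$. The bijection fixes $0$, so it is linear.
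As $GL(n,\ZZ)\to GL(n,\FF_2)$ is onto, it is the identity in suitable bases of the
dual lattices. By Theorem \ref{lattice} the tori are isometric.

\subsection{Remark}
The idea of describing a lattice by the cosets of its double is due to Conway and
Sloane \cite{CS}. They conjectured that the least values of $P[v]$ on the cosets
determine the lattice. Theorem \ref{lattice} is the analogous statement for
Gaussian sums, and its proof does not rely on their conjecture.

\section{Closed surfaces}

\subsection{Theorem}\label{main}
Let $X,X'$ be closed Riemannian surfaces and let $\Phi:\Spin(X)\to\Spin(X')$ be an
affine bijection. Assume that there is a constant $c>0$ such that
$$
d(\Phi\kappa)=c\,d(\kappa)\qquad\text{for all }\kappa\in\Spin(X).
$$
Then $\Phi$ is induced by a conformal diffeomorphism $X\to X'$.

\begin{proof}
The surfaces have the same genus $g$, and we may assume that $g\geq1$. Objects
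attached to $X'$ carry a prime.

We first recover the period lattice. By \eqref{quad} and \eqref{dmu}, for any
$\kappa\in\Spin(X)$ and $a\in J[2]$,
\begin{equation}\label{inv}
\sum_{\eta\in J[2]}(-1)^{\langle\eta,a\rangle}\,d(\kappa+\eta)=
4^gc_1\,(-1)^{q_\kappa(a)}\mu(a).
\end{equation}
Let $\phi$ be the linear part of $\Phi$. Define an isomorphism
$\psi:J[2]\to J'[2]$ by $\langle\phi\eta,\psi a\rangle=\langle\eta,a\rangle$.
Replacing $X,\kappa,a$ by $X',\Phi\kappa,\psi a$ multiplies the left side of
\eqref{inv} by $c$. As $\mu$ and $\mu'$ are positive, we can compare signs and
absolute values on the right. We obtain
\begin{equation}\label{signs}
q_{\Phi\kappa}\circ\psi=q_\kappa,\qquad\mu'\circ\psi=c_2\,\mu
\end{equation}
with $c_2>0$. The first equality and \eqref{quad} show that $\psi$ preserves
$\langle\ ,\ \rangle$. Choose bases of $\Lambda$ and $\Lambda'$ which correspond
mod $2$ under $\psi$, and apply Theorem \ref{lattice} to one half of their Gram
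matrices. It gives an isometry $f:\Lambda\to\Lambda'$ which reduces to $\psi$
mod $2$.

Next we recover the complex structure. Identify $\Lambda'$ with $\Lambda$ by $f$.
The Euclidean space $\Lambda\otimes\RR$ then has two orthogonal complex structures
$I,I'$. The two polarizations
$$
E(u,v)=(Iu,v),\qquad E'(u,v)=(I'u,v)
$$
are integral and unimodular on $\Lambda$. They are congruent mod $2$, since $\psi$
preserves $\langle\ ,\ \rangle$. Put $T:=I^{-1}I'$, so that $E'(u,v)=E(Tu,v)$. By
unimodularity, $T$ is an automorphism of $\Lambda$ and $T\equiv1$ mod $2$. It is
orthogonal, hence of finite order. Now $T^2\equiv1$ mod $4$, and the principal
congruence subgroup of level $4$ is torsion free by Minkowski's lemma. Therefore
$T^2=1$. From $ITIT=I'^2=-1$ we get $TIT=I$, so $T$ commutes with $I$.

It follows that $(1\pm T)/2$ are complex linear orthogonal projections which
preserve $\Lambda$. They split $J$ into a product of two principally polarized
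abelian varieties. The theta divisor of a Jacobian is irreducible, so one factor
is zero and $T=\pm1$. Reversing the orientation of $X'$ changes the signs of $I'$
and $E'$, and leaves the Euclidean lattice $\Lambda'$ unchanged. After doing so if
necessary, $f$ is an isomorphism of principally polarized abelian varieties
$J\to J'$.

By the precise form of Torelli's theorem (\cite[Theorem 12.1]{Mi} for $g\geq2$;
the case $g=1$ is immediate), $f$ or $-f$ is induced by a biholomorphic map
$F:X\to X'$. In either case $F$ induces $\psi$ mod $2$. Thus
$q_{F_*\kappa}\circ\psi=q_\kappa$, and \eqref{signs} shows that
$F_*\kappa=\Phi\kappa$.
\end{proof}

\subsection{Corollary}\label{hyp}
Let $X,X'$ be closed hyperbolic surfaces and let $\Phi:\Spin(X)\to\Spin(X')$ be an
affine bijection. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi$ is induced by an isometry;
\item[(b)] $D_\kappa$ and $D_{\Phi\kappa}$ have the same spectrum for all $\kappa$;
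\item[(c)] $d(\Phi\kappa)=d(\kappa)$ for all $\kappa$.
\end{enumerate}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). A conformal diffeomorphism between
closed hyperbolic surfaces is an isometry, so (c) implies (a) by Theorem
\ref{main}.
\end{proof}

\subsection{Remark}
By \eqref{dmu}, the ratios of the $d(\kappa)$ depend only on the conformal class.
So the converse of Theorem \ref{main} holds too, and these ratios give no further
information on the metric.

We did not assume that $\Phi$ comes from a homeomorphism, or that it respects the
parity of spin structures or the cup product. We did use that it is affine. We do
not know whether the unordered collection of the $4^g$ spectra determines a
hyperbolic surface.

\section{Closed geodesics}\label{geod}

\subsection{The trace formula}\label{trace}
Let $X$ be a closed hyperbolic surface and let $SX$ be its unit tangent bundle.
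The group $H^1(SX,\FF_2)$ has order $2^{2g+1}$. The classes which vanish on the
fibre come from $H^1(X,\FF_2)$. The other classes are the spin structures, with
their affine structure \cite{A}. An oriented closed geodesic $\gamma$, of length
$\ell(\gamma)$, lifts to a loop $\dot\gamma$ in $SX$.

Let $\xi\in H^1(SX,\FF_2)$. If $\xi$ is a spin structure, put $A_\xi:=\Delta_\xi$
and $w_\xi(r):=r\coth\pi r$. Otherwise let $A_\xi+\frac14$ be the scalar Laplacian
on $X$ twisted by the character $(-1)^\xi$, and put $w_\xi(r):=r\tanh\pi r$. In
both cases Selberg's trace formula (\cite{H}, \cite{BS}) reads
\begin{multline}\label{selberg}
\Tr e^{-tA_\xi}-(g-1)\int_\RR e^{-tr^2}w_\xi(r)\,dr\\
=\frac1{\sqrt{4\pi t}}\sum_\gamma\sum_{n\geq1}
\frac{(-1)^{n\xi(\dot\gamma)}\,\ell(\gamma)}{2\sinh(n\ell(\gamma)/2)}\,
e^{-n^2\ell(\gamma)^2/4t},
\end{multline}
where $\gamma$ runs over the primitive oriented closed geodesics. In the first
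case, $(-1)^{\xi(\dot\gamma)}$ is the holonomy of the spinor bundle along
$\gamma$.

\subsection{Corollary}\label{length}
Let $X,X'$ be closed hyperbolic surfaces and let
$\psi:H_1(SX,\FF_2)\to H_1(SX',\FF_2)$ be an isomorphism of groups. Assume that
for every class $u$, the primitive oriented closed geodesics with
$[\dot\gamma]=u$ on $X$ and those with $[\dot\gamma]=\psi u$ on $X'$ have the same
lengths, counted with multiplicity. Then $X$ and $X'$ are isometric.

\begin{proof}
The genera are equal. For $\xi\in H^1(SX,\FF_2)$ put $\xi':=\xi\circ\psi^{-1}$.
The right sides of \eqref{selberg} for $\xi$ and $\xi'$ agree for all $t>0$. The
left side is the Laplace transform of a signed measure on $[-\frac14,\infty)$.
The atomic part of this measure is the spectrum of $A_\xi$, and its absolutely
continuous part determines $w_\xi$. A measure is determined by its Laplace
transform, so $w_\xi=w_{\xi'}$, and $A_\xi$ and $A_{\xi'}$ have the same spectrum.
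The first fact shows that $\xi\mapsto\xi'$ restricts to an affine bijection
$\Spin(X)\to\Spin(X')$. By the second, it satisfies condition (b) of Corollary
\ref{hyp}.
\end{proof}

On the three-manifolds $SX$ we get a statement about twisted scalar Laplacians, as
in \cite{CP}. We give $SX$ the Sasaki metric.

\subsection{Corollary}\label{sasaki}
Let $X,X'$ be closed hyperbolic surfaces. Assume that there is an isomorphism
$H^1(SX,\FF_2)\to H^1(SX',\FF_2)$, compatible with restriction to the fibres, such
that the Laplacians on $SX$ and $SX'$ twisted by corresponding characters are
isospectral. Then $X$ and $X'$ are isometric, and so are $SX$ and $SX'$.

\begin{proof}
Let $\kappa$ be a spin structure. Fourier expansion along the fibres splits the
Laplacian on $SX$ twisted by $\kappa$ into the operators $\nabla^*\nabla+k^2$ on
the line bundles $\kappa^{\otimes2k}$, $k\in\frac12+\ZZ$. The spectra for $k$ and
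$-k$ are equal. For $k>0$, the Maass raising operators show (see \cite{H}) that
the spectrum of $\nabla^*\nabla-k^2$ consists of the spectrum of
$\Delta_\kappa+\frac14$ and of the numbers $l(1-l)$ for
$l=\frac32,\frac52,\ldots,k$, with multiplicities $(2l-1)(g-1)$. The heat trace of
the twisted Laplacian is therefore
$$
a(t)\Tr e^{-t\Delta_\kappa}+(g-1)\,b(t),
$$
where $a(t)>0$ and $b(t)$ are independent of $X$ and $\kappa$. The genera of $X$
and $X'$ are equal, so condition (b) of Corollary \ref{hyp} holds.
\end{proof}

\section{Surfaces with boundary}\label{boundary}

\subsection{The boundary condition}\label{bc}
Let $\Sigma$ be a compact Riemannian surface with non-empty smooth boundary, and
let $h$ be its first Betti number. Its $2^h$ spin structures form an affine space
over $H^1(\Sigma,\FF_2)$. Let $\omega$ be the operator which is $\pm1$ on $S^\pm$,
and let $\nu$ be Clifford multiplication by the outward unit normal. Then
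$\cB:=\nu\omega$ is a self-adjoint involution on the spinors along
$\partial\Sigma$. We impose the condition $\cB\varphi=\varphi$, under which
$D_\kappa$ is self-adjoint and elliptic. This is the infinite mass condition of
Berry and Mondragon \cite{BM}.

The operator has no kernel, even after a twist by a flat unitary line bundle.
Indeed, if $D\varphi=0$ then $D\omega\varphi=0$, and Green's formula gives
$$
0=\int_{\partial\Sigma}(\nu\omega\varphi,\varphi)=\int_{\partial\Sigma}|\varphi|^2.
$$
In suitable local frames, the components of $\varphi$ are holomorphic and
antiholomorphic. They vanish on the boundary, so $\varphi=0$. We put
$d(\kappa):=(\det D_\kappa^2)^{1/2}>0$.

\subsection{The double}\label{dbl}
Multiply the metric by $e^{2su}$, with $u$ a smooth function and $s\in\RR$. The
new Dirac operator $D_s$ is unitarily equivalent to $e^{-su/2}D_\kappa e^{-su/2}$,
with the same boundary condition. So the derivative of $\log\det D_s^2$ is $-2$
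times the constant term in the expansion of $\Tr(u\,e^{-tD_s^2})$ for $t\to0$.
That term is an integral of local expressions over $\Sigma$ and $\partial\Sigma$
\cite{BG}, and it does not depend on $\kappa$. The ratios of the $d(\kappa)$ are
thus conformal invariants. To compute them, we may assume that the metric is a
product near the boundary.

Let $X$ be the double of $\Sigma$, a closed surface of genus $h$. Let $\iota$ be
its reflection and $p:X\to\Sigma$ the folding map. Gluing two copies of the spinor
bundle of $\kappa$ by means of $\cB$ gives the spinor bundle of a spin structure
$\hat\kappa$ on $X$. This is the invertible double of \cite[Chapter 9]{BW}. A
spinor on $X$ is a pair $(\varphi_1,\varphi_2)$ of spinors on $\Sigma$ with
$\varphi_2=\cB\varphi_1$ on the boundary.

The exchange of $\varphi_1$ and $\varphi_2$ lifts $\iota$ and commutes with the
Dirac operator. Its eigenspaces give the boundary conditions
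$\cB\varphi=\pm\varphi$. These are interchanged by $\omega$, which anticommutes
with $D$. So $D_{\hat\kappa}^2$ is equivalent to two copies of $D_\kappa^2$. The
same holds after a twist by a flat unitary line bundle $L$ on $\Sigma$. Hence
\begin{equation}\label{fold}
\det\Delta_{\hat\kappa\otimes p^*L}=\det D_{\kappa\otimes L}^2>0.
\end{equation}

\subsection{Theorem}\label{bord}
Let $\Sigma,\Sigma'$ be compact Riemannian surfaces with non-empty boundary.
Assume that there are an affine bijection $\Phi:\Spin(\Sigma)\to\Spin(\Sigma')$
and a constant $c>0$ such that $d(\Phi\kappa)=c\,d(\kappa)$ for all $\kappa$. Then
$\Sigma$ and $\Sigma'$ are conformally diffeomorphic.

\begin{proof}
The surfaces have the same $h$. If $h=0$ they are discs, so let $h\geq1$. Fix
$\kappa\in\Spin(\Sigma)$ and a basis of $H^1(\Sigma,\ZZ)$. As $p$ is a retraction
and $H^2(\Sigma,\ZZ)=0$, the group $p^*H^1(\Sigma,\ZZ)$ is an isotropic direct
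summand of $\Lambda$ of rank $h$. Extend its basis to a symplectic basis. Then
$\Lambda=\tau\ZZ^h+\ZZ^h$, and the bundles $p^*L$ form the real torus
$\RR^h/\ZZ^h\subset J$. The reflection acts antilinearly on $\CC^h$ and fixes
$\RR^h$, so it is complex conjugation. It preserves $\Lambda$, hence
$$
\tau=\tfrac12M+iY
$$
with an integer symmetric matrix $M$.

Write $\hat\kappa=\kappa_0+(\tau\epsilon+\epsilon')/2$. If $\epsilon\neq0$, some
translate of $\hat\kappa$ by a real half period is odd, which contradicts
\eqref{fold}. So $\epsilon=0$. Replacing $\tau$ by $\tau+\diag(\epsilon')$, we may
assume that $\hat\kappa=\kappa_0$. The theta divisor of $\hat\kappa$ is invariant
under conjugation, because $\iota$ lifts to the spinor bundle. On the other hand,
$$
\overline{\theta(\tau,z)}=\theta(\tau-M,\bar z)=\theta(\tau,\bar z+\delta/2),
\qquad\delta:={}^t(M_{11},\ldots,M_{hh}).
$$
No non-zero translation of $J$ preserves the theta divisor, so $\delta$ is even.
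Therefore $M[v]/2$ is an integer for $v\in\ZZ^h$, and its parity depends only on
$v$ mod $2$. It follows that
$$
\theta(\tau,x)=\sum_{v\in\ZZ^h}(-1)^{M[v]/2}\,e^{-\pi Y[v]}\,e^{2\pi i\,v\cdot x}
$$
is real for $x\in\RR^h$. It has no real zeros by \eqref{boson} and \eqref{fold},
and its mean value is $1$. So it is positive, and taking square roots in
\eqref{fold} gives
$$
d(\kappa+\eta)=c_3\,\theta(\tau,\eta/2)=
c_3\sum_{a\in\FF_2^h}(-1)^{\eta\cdot a}\,(-1)^{M[a]/2}\,m_Y(a)
$$
for all $\eta\in H^1(\Sigma,\FF_2)=\FF_2^h$, with a constant $c_3>0$.

We do the same for $\Sigma'$ and $\Phi\kappa$, using a basis of
$H^1(\Sigma',\ZZ)$ in which the linear part of $\Phi$ is the identity matrix.
Fourier inversion shows that $m_{Y'}$ is a positive multiple of $m_Y$, and that
$M'[v]\equiv M[v]$ mod $4$ for all $v$. In particular $M'\equiv M$ mod $2$.
Theorem \ref{lattice} gives $f\in GL(h,\ZZ)$ with $f\equiv I_h$ mod $2$ and
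${}^tfY'f=Y$. Then ${}^tf\tau'f-\tau$ is an integer matrix. So
$z\mapsto{}^tfz$ is an isomorphism of principally polarized abelian varieties
$J'\to J$ which commutes with complex conjugation.

If $h=1$ the surfaces are annuli. For a flat cylinder of circumference $\ell$ and
height $w$ one has $Y=\ell/2w$, so $Y=Y'$ implies that their moduli are equal.
If $h\geq2$, Torelli's theorem gives a biholomorphic map $F:X\to X'$ such that the
holomorphic automorphism $F^{-1}\iota'F\iota$ acts trivially on $\Lambda$. Such an
automorphism is the identity, so $F\iota=\iota'F$. Hence $F$ maps the fixed locus
$\partial\Sigma$ of $\iota$ onto $\partial\Sigma'$, and it maps $\Sigma$ onto one
of the two halves of $X'$.
\end{proof}

\subsection{Example: plane domains}
Let $\Sigma\subset\CC$ be a smooth bounded domain with $h$ holes. Its spin
structures correspond to the choices of an Aharonov--Bohm flux $0$ or $\pi$ in
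each hole. By Theorem \ref{bord}, the $2^h$ resulting Dirac spectra, indexed by
these choices, determine $\Sigma$ up to a holomorphic or antiholomorphic
bijection. In the same way, a compact hyperbolic surface with geodesic boundary is
determined up to isometry by its Dirac spectra.

\begin{thebibliography}{AMV}

\bibitem[AMV]{AMV} L.\ Alvarez-Gaum\'e, G.\ Moore, C.\ Vafa,
\emph{Theta functions, modular invariance, and strings},
Comm.\ Math.\ Phys.\ 106 (1986) 1--40.

\bibitem[A]{A} M.\ F.\ Atiyah, \emph{Riemann surfaces and spin structures},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 4 (1971) 47--62.

\bibitem[B]{B} C.\ B\"ar, \emph{Dependence of the Dirac spectrum on the spin
structure}, S\'emin.\ Congr.\ 4 (2000) 17--33.

\bibitem[BM]{BM} M.\ V.\ Berry, R.\ J.\ Mondragon, \emph{Neutrino billiards:
time-reversal symmetry-breaking without magnetic fields},
Proc.\ Roy.\ Soc.\ London A 412 (1987) 53--74.

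\bibitem[BS]{BS} J.\ Bolte, H.-M.\ Stiepan, \emph{The Selberg trace formula for
Dirac operators}, J.\ Math.\ Phys.\ 47 (2006) 112104.

\bibitem[BW]{BW} B.\ Boo\ss-Bavnbek, K.\ P.\ Wojciechowski,
\emph{Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser, 1993.

\bibitem[BG]{BG} T.\ P.\ Branson, P.\ B.\ Gilkey, \emph{The asymptotics of the
Laplacian on a manifold with boundary}, Comm.\ Partial Differential Equations 15
(1990) 245--272.

\bibitem[CS]{CS} J.\ H.\ Conway, N.\ J.\ A.\ Sloane, \emph{Low-dimensional lattices
VI. Voronoi reduction of three-dimensional lattices},
Proc.\ Roy.\ Soc.\ London A 436 (1992) 55--68.

\bibitem[CM]{CM} G.\ Cornelissen, M.\ Marcolli, \emph{Zeta functions that hear the
shape of a Riemann surface}, J.\ Geom.\ Phys.\ 58 (2008) 619--632.

\bibitem[CP]{CP} G.\ Cornelissen, N.\ Peyerimhoff, \emph{Twisted isospectrality,
homological wideness and isometry}, arXiv:2107.00253.

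\bibitem[D]{D} R.\ Dupont, \emph{Moyenne arithm\'etico-g\'eom\'etrique, suites de
Borchardt et applications}, thesis, \'Ecole polytechnique, 2006.

\bibitem[F]{F} J.\ Fay, \emph{Kernel functions, analytic torsion, and moduli
spaces}, Mem.\ Amer.\ Math.\ Soc.\ 96 (1992), no.\ 464.

\bibitem[vG]{vG} B.\ van Geemen, \emph{Some equations for the universal Kummer
variety}, Trans.\ Amer.\ Math.\ Soc.\ 368 (2016) 209--225.

\bibitem[H]{H} D.\ A.\ Hejhal, \emph{The Selberg Trace Formula for $PSL(2,\RR)$,
Vol.\ I}, Lecture Notes in Math.\ 548, Springer, 1976.

\bibitem[Mi]{Mi} J.\ S.\ Milne, \emph{Jacobian varieties}, in: Arithmetic Geometry,
Springer, 1986, 167--212.

\bibitem[Mu]{Mu} D.\ Mumford, \emph{Theta characteristics of an algebraic curve},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 4 (1971) 181--192.

\bibitem[Q]{Q} D.\ Quillen, \emph{Determinants of Cauchy--Riemann operators over a
Riemann surface}, Funct.\ Anal.\ Appl.\ 19 (1985) 31--34.

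\bibitem[RS]{RS} O.\ Regev, N.\ Stephens-Davidowitz, \emph{An inequality for
Gaussians on lattices}, SIAM J.\ Discrete Math.\ 31 (2017) 749--757.

\bibitem[Su]{Su} T.\ Sunada, \emph{Riemannian coverings and isospectral manifolds},
Ann.\ of Math.\ 121 (1985) 169--186.

\bibitem[V]{V} M.-F.\ Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et
non isom\'etriques}, Ann.\ of Math.\ 112 (1980) 21--32.

\bibitem[W1]{W1} S.\ Wolpert, \emph{The eigenvalue spectrum as moduli for flat
tori}, Trans.\ Amer.\ Math.\ Soc.\ 244 (1978) 313--321.

\bibitem[W2]{W2} S.\ Wolpert, \emph{The length spectra as moduli for compact Riemann
surfaces}, Ann.\ of Math.\ 109 (1979) 323--351.

\end{thebibliography}

\end{document}
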